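\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\dr}{\mathsf{d}}
\newcommand{\rem}{\mathsf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

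\title{Community Detection without Labels\\ using Glauber Dynamics for an Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avrachenkov and Goldsztajn proved that Glauber dynamics for an Ising model with a magnetization penalty achieves almost exact recovery in the two-community Stochastic Block Model (SBM) when a fixed fraction of the labels is revealed. They asked whether the labels are needed. We prove that they are not, in two regimes. At zero temperature, uniformly random initial spins lead to exact recovery with the optimal number of updates if the mean degree lies between $(\log n)^{20}$ and $n^{1/3}$. At high temperature, they lead to almost exact recovery in quasi-linear time if the mean degree is much larger than $(\log n)^{2/3}$, and for every diverging mean degree once the nodes of very high degree are trimmed. We also extend the semi-supervised theorem to vanishing fractions of labels and to all diverging subexponential run-times, with an exponential error bound. It follows that a two-temperature schedule reaches the information-theoretic threshold for exact recovery with no labels.

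\medskip
\noindent\textit{Key words:} community detection, stochastic block model, Glauber dynamics, Ising model, random initialization, exact recovery.
\end{abstract}

\section{Introduction}

Some of the simplest clustering methods let each node of a graph repeatedly adapt its label to those of its neighbors. Avrachenkov and Goldsztajn \cite{AG} analyzed one such method on the SBM with two communities, $\Theta(n)$ nodes and mean degree of order $\lambda_n\to\infty$. The labels are Ising spins, which follow Glauber dynamics at inverse temperature $\beta_n$ for an energy that penalizes the total magnetization with a weight $\alpha$. A fixed fraction $\eta$ of the spins is initialized correctly and the others at random.

They derived a mean-field limit on bounded time intervals when $\beta_n\lambda_n\to\infty$. They also proved almost exact recovery at time $c\log\lambda_n$, for $0<c<1/4$, when $\beta_n\lambda_n/\log\lambda_n\to\infty$. Their simulations suggested that the method works even for $\eta=0$, and they left this as an open problem \cite[Section 9]{AG}. That problem is our main subject.

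\subsection{Overview of main results}

\begin{enumerate}
\item \emph{Fewer labels and smaller error.} Theorem \ref{thm:semi} assumes only that $\eta_n\min\{\sqrt{\lambda_n},\beta_n\lambda_n\}\to\infty$. It gives the mean-field limit uniformly up to times $\e^{o(n)}$, and almost exact recovery at every diverging time in this range. It also gives an error exponent, which is optimal for suitable hyperparameters.

\item \emph{No labels at zero temperature.} Theorem \ref{thm:zero} treats $\eta=0$ and $\beta_n=\infty$ for $(\log n)^{20}\le\lambda_n\le n^{1/3}$. Any diverging number of updates per node gives almost exact recovery, and $(1+\eps)\log n$ updates per node give exact recovery.

\item \emph{No labels at high temperature.} Theorem \ref{thm:high} gives almost exact recovery with $\eta=0$ in quasi-linear time. It applies when $\lambda_n\gg(\log n)^{2/3}$, and for every $\lambda_n\to\infty$ after trimming.

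\item \emph{Optimal unsupervised recovery.} By Corollary \ref{cor:anneal}, one high-temperature phase followed by one zero-temperature phase attains the optimal error exponent for every $\lambda_n\to\infty$.
\end{enumerate}

We do not prove unsupervised recovery for all pairs $(\lambda_n,\beta_n)$. The remaining cases are listed in Section \ref{sec:open}.

The main difficulty is that random spins have correlation of order $n^{-1/2}$ with the communities, whereas drift estimates that hold for all configurations only detect correlations above $\lambda_n^{-1/2}$. We do not follow the magnetization across this gap. We prove instead that it cannot stay small. At zero temperature we couple two copies of the process, whose initial laws are asymptotically indistinguishable, so that they separate exponentially fast. At high temperature we prove a two-sided variant of the logarithmic Sobolev inequality for the process killed when the magnetization becomes large.

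\subsection{Related work}

\subsubsection{Local dynamics for clustering}

Jerrum and Sorkin \cite{JS} and Carson and Impagliazzo \cite{CI} analyzed Metropolis and hill-climbing algorithms for the planted bisection. They need the two edge probabilities to differ by at least about $n^{-1/6}$ and $n^{-1/4}$, respectively. The projected power method reaches the exact recovery threshold from a warm start \cite{WLZS}, where random starts are left as a question.

The closest unsupervised result is due to Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{LMRRW}. For large constant degree, they prove that Glauber dynamics achieves weak recovery after a large polynomial number of steps. For the related spiked Wigner model they expect $n^{1+o(1)}$ steps to suffice. As they do, we split the interaction into a low-rank part and a spectrally small part; we do not treat constant degree. Gheissari, Grant and Yu \cite{GGY} obtain logarithmic times for Langevin dynamics in the spherical spiked Wigner model. Their proof uses a diagonalization that has no analogue for binary spins.

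The optimal thresholds and error rates are known \cite{ABH,MNS,AS,YP} and are attained by other algorithms. Our contribution is that Glauber dynamics attains them.

\subsubsection{Ising models and majority dynamics on random graphs}

Rapid phase ordering on random regular graphs is known from biased initial spins \cite{GSS,LS}. For unbiased spins, Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT} conjectured that synchronous majority dynamics reaches near consensus on Erd\H{o}s--R\'enyi graphs with diverging degree. Goel and Sah \cite{GS} recently proved this for degrees at least $n^{\eps}$. Theorem \ref{thm:zero} reaches polylogarithmic degrees, but it concerns asynchronous dynamics and does not imply their result.

Revealing degrees into classes of nodes, rather than edges, is an idea that also underlies \cite{GS}. Our coupling replaces the enumeration estimates used there. Section \ref{sec:high} adapts the hypercontractivity argument of Gross \cite{Gross}. Lyapunov functions for escape from a saddle have been used to prove functional inequalities before; see, e.g., \cite{LE}.

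\subsection{Standard notation}

We usually omit the index $n$. We write whp for ``with probability tending to one'' and $\Rightarrow$ for convergence in probability. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, do not depend on $n$ and may change between occurrences. We use $|\cdot|$ for the maximum norm on $\mathbb{R}^2$ and $\|\cdot\|$ for the operator norm. We set $\sgn 0=0$ and $\bar k=3-k$.

\subsection{Organization of the paper}

Section \ref{sec:model} describes the model and Section \ref{sec:results} states the results. Section \ref{sec:mf} shows that the dynamics converges from any sufficiently correlated configuration. The three theorems are proved in Sections \ref{sec:semi}, \ref{sec:zero} and \ref{sec:high}. Section \ref{sec:errors} proves a lemma deferred from Section \ref{sec:zero}, and Section \ref{sec:open} lists open problems. The appendix contains estimates for the random graph.

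\section{Problem formulation}\label{sec:model}

The model is that of \cite{AG}. The node set $\calV$ has size $V$ and consists of two communities $\calV^1$ and $\calV^2$, whose sizes satisfy $V^k/n\to v^k\in(0,\infty)$. Fix $a>b>0$, let $\lambda\to\infty$, and put
\[
p=\frac{\lambda}{n},\qquad Q=\begin{pmatrix}a&b\\ b&a\end{pmatrix}.
\]
Distinct nodes in $\calV^k$ and $\calV^l$ are adjacent with probability $pQ_{kl}$, independently over pairs. We denote the adjacency matrix by $A$ and its mean by $\bar A$. The \emph{trimmed graph} is obtained by deleting all edges incident to nodes of degree above $2a(v^1+v^2)\lambda$.

\subsection{Glauber dynamics}

For a configuration $\sigma\in\{-1,1\}^{\calV}$ and a node $u$, define
\[
Z^k=\sum_{v\in\calV^k}\sigma_v,\quad z^k=\frac{Z^k}{V^k},\quad S=Z^1+Z^2,\quad g_u=\sum_{v\sim u}\sigma_v,\quad h_u=g_u-\alpha p(S-\sigma_u).
\]
Each node is updated at the points of its own unit-rate Poisson process. An update of $u$ sets its spin to $1$ with probability $[1+\tanh(\beta h_u)]/2$, and to $-1$ otherwise. For $\beta=\infty$ we read $\tanh(\beta h)$ as $\sgn h$, so ties are broken by a fair coin. For $\beta<\infty$ the process $\sigma(t)$ is reversible with respect to
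\[
\pi(\sigma)\propto\exp\Big(\frac\beta2\sigma^{\top}A\sigma-\frac{\beta\alpha p}{2}S^2\Big).
\]

\subsection{Learning algorithm}

The true configuration $x$ equals $1$ on $\calV^1$ and $-1$ on $\calV^2$. Independently for each node, the algorithm sets $\sigma_u(0)=x_u$ with probability $\eta=\eta_n$ and draws $\sigma_u(0)$ uniformly otherwise. It outputs $\sigma(t_n)$, which takes $Vt_n$ updates on average.

Let $\err(\sigma)$ be the fraction of nodes with $\sigma_u\ne x_u$. For $\eta=0$ the global sign cannot be identified, so we use $\err^*(\sigma)=\min\{\err(\sigma),\err(-\sigma)\}$.

We call $t_n$ a \emph{run-time} if $t_n\to\infty$ and $\log t_n=o(n)$. We call $\alpha$ \emph{admissible} if
\begin{equation}\label{eq:adm}
av^k-bv^{\bar k}>\alpha(v^k-v^{\bar k})\quad\text{for }k=1,2.
\end{equation}
This is the condition on $\alpha$ in \cite{AG}. It holds for all $\alpha\in[b,a]$, and for all $\alpha$ if $v^1=v^2$.

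\section{Main results}\label{sec:results}

Let $\beta_*=\liminf\beta_n$ and
\[
I=\min_{k=1,2}\ \sup_{0\le\theta<2\beta_*}\Big\{av^k(1-\e^{-\theta})+bv^{\bar k}(1-\e^{\theta})-\theta\alpha(v^k-v^{\bar k})\Big\},
\]
with $I=0$ if $\beta_*=0$. If $\alpha$ is admissible and $\beta_*>0$, then $I>0$.

\begin{theorem}\label{thm:semi}
Suppose that $\alpha$ is admissible and $\eta\min\{\sqrt\lambda,\beta\lambda\}\to\infty$. For every run-time $t_n$,
\[
\sup_{t\le t_n}\Big|z(t)-\big[1-(1-\eta)\e^{-t}\big](1,-1)\Big|\Rightarrow0 ,
\]
and in particular $\err(\sigma(t_n))\Rightarrow0$. Moreover, for every $\eps>0$, whp
\begin{equation}\label{eq:rate}
\err(\sigma(t_n))\le \e^{-(1-\eps)t_n}+\e^{-(I-\eps)\lambda}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 2]{AG} and confirms the expectation in \cite[Remark 4]{AG} that longer run-times also work.

\begin{remark}\label{rem:opt}
Take $\alpha=\alpha_*:=(a-b)/\log(a/b)\in(b,a)$ and $\beta_*\ge\frac12\log(a/b)$. The substitution $\theta=t\log(a/b)$ shows that $I$ equals the Chernoff--Hellinger divergence
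\[
I_*=\max_{0\le t\le1}\sum_{k=1,2}v^k\big[(1-t)Q_{1k}+tQ_{2k}-Q_{1k}^{1-t}Q_{2k}^{t}\big].
\]
In the SBM with independent labels, this is the best possible error exponent \cite{YP}, and $I_*=1$ is the threshold for exact recovery when $\lambda=\log n$ \cite{AS}. If $v^1=v^2$, then $I=I_*=v^1(\sqrt a-\sqrt b)^2$ for every $\alpha$, provided that $\beta_*\ge\frac14\log(a/b)$.
\end{remark}

The next two theorems use no labels.

\begin{theorem}\label{thm:zero}
Suppose that $\eta=0$, $\beta=\infty$, $\alpha>b$ is admissible and $(\log n)^{20}\le\lambda\le n^{1/3}$. For every run-time $t_n$ and every $\eps>0$, whp
\[
\err^*(\sigma(t_n))\le\e^{-(1-\eps)t_n}.
\]
In particular, $\sigma(t_n)=\pm x$ whp if $t_n\ge(1+\eps)\log n$.
\end{theorem}

The dependence on $t_n$ is optimal, because about $V\e^{-t_n}$ nodes still carry their random initial spin.

\begin{theorem}\label{thm:high}
Suppose that $\eta=0$ and $\alpha>(a+b)/2$ is admissible. Let $d=\max\{\lambda,\log n\}$ and assume that
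\begin{equation}\label{eq:hightemp}
\beta\lambda\to\infty\quad\text{and}\quad\beta^3d^2\to0 .
\end{equation}
There is a constant $C$ such that $\err^*(\sigma(t_n))\Rightarrow0$ for every run-time $t_n\ge C\beta d\log n$. If the dynamics runs on the trimmed graph, the same holds with $d=\lambda$.
\end{theorem}

Condition \eqref{eq:hightemp} can be met whenever $\lambda\gg(\log n)^{2/3}$, and on the trimmed graph it can always be met. The condition $\alpha>(a+b)/2$ is the one recommended on heuristic grounds in \cite[Section 8.1]{AG}.

\begin{corollary}\label{cor:anneal}
Let $\lambda\to\infty$, and let $\omega\to\infty$ arbitrarily slowly with $\omega^3=o(\lambda)$. Starting from uniformly random spins, run the dynamics on the trimmed graph with $(\alpha,\beta)=(a,\omega/\lambda)$ for time $C\omega\log n$. Then run it on the full graph with $(\alpha,\beta)=(\alpha_*,\infty)$ for time $2\log n$. For every $\eps>0$, the output satisfies $\err^*\le\e^{-(I_*-\eps)\lambda}$ whp. In particular, recovery is exact whp if $\lambda=\log n$ and $I_*>1$.
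\end{corollary}

\section{Mean-field approximation}\label{sec:mf}

The following facts are proved in the appendix.

\begin{lemma}\label{lem:graph}
The following hold whp.
\begin{enumerate}
\item[(i)] $\sum_u|((A-\bar A)\sigma)_u|\le Cn\sqrt\lambda$ for every configuration $\sigma$.
\item[(ii)] For fixed $\eps>0$ and $\delta\le\eps^2/(8\e a)$, every set of $s$ nodes with $1\le s\le2\delta n$ spans fewer than $\eps^2\lambda s/4$ edges.
\item[(iii)] With $d=\max\{\lambda,\log n\}$, all degrees are at most $Cd$ and $\|A-\bar A\|\le C\sqrt d$.
\end{enumerate}
If $A$ is replaced by the adjacency matrix of the trimmed graph and $\bar A$ is unchanged, then (i) holds, and (iii) holds with $d=\lambda$.
\end{lemma}

Put $B=\beta\lambda$ and $z_*=(1,-1)$, and define the linear map
\[
\calL(z)=(Q-\alpha\one\one^\top)\,(V^1z^1/n,\ V^2z^2/n)^\top .
\]
Admissibility means that $\calL^1(z_*)\ge c$ and $\calL^2(z_*)\le-c$ for large $n$. For $u\in\calV^k$,
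\begin{equation}\label{eq:field}
h_u=\lambda\calL^k(z)+((A-\bar A)\sigma)_u+(\alpha-a)p\sigma_u .
\end{equation}
Let $G^k(\sigma)$ be the average of $\tanh(\beta h_u)$ over $\calV^k$. For every $\beta\in(0,\infty]$ we have
\[
|\tanh(\beta(y+w))-\tanh(\beta y)|\le\min\{\beta|w|,\,C|w|/|y|\},
\]
as one sees by treating $|w|\le|y|/2$ and $|w|>|y|/2$ separately. Hence Lemma \ref{lem:graph}(i) gives, for all $\sigma$,
\begin{equation}\label{eq:drift}
\big|G^k(\sigma)-\tanh(B\calL^k(z))\big|\le \frac{C}{\sqrt\lambda\,|\calL^k(z)|}.
\end{equation}

Given the graph,
\[
z(t)=z(0)+\int_0^t[G(\sigma(s))-z(s)]ds+M(t),
\]
where the martingale $M$ has jumps of size $O(1/n)$ at rate $O(n)$. For $\vartheta>0$ let $M_\vartheta(t)=\int_0^t\e^{-\vartheta(t-s)}dM(s)$. Apply Freedman's inequality on consecutive intervals of length $1/\vartheta$, and integrate by parts on each of them. This gives
\begin{equation}\label{eq:mart}
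P\Big(\sup_{s\le t}|M_\vartheta(s)|\ge y\Big)\le C(1+\vartheta t)\exp\big(-cn\min\{\vartheta y^2,y\}\big).
\end{equation}

We measure the correlation with $x$ by the concave, positively homogeneous functions
\[
\zeta(z)=\min\{\calL^1(z),-\calL^2(z)\}\quad\text{and}\quad\Phi(z)=\min\{z^1,-z^2\}.
\]

\begin{proposition}\label{prop:seed}
Suppose that $\alpha$ is admissible and $B\to\infty$, and let $t_n$ be a run-time. Suppose that the initial configuration, which may depend on the graph, satisfies one of the following:
\begin{enumerate}
\item[(a)] $\zeta(z(0))\min\{\sqrt\lambda,B\}\to\infty$;
\item[(b)] $\alpha\ge b$, $\Phi(z(0))\sqrt\lambda\to\infty$ and $\Phi(z(0))B\ge c$.
\end{enumerate}
In case (a),
\[
\sup_{t\le t_n}|z(t)-\e^{-t}z(0)-(1-\e^{-t})z_*|\Rightarrow0 .
\]
In case (b), whp the process reaches a configuration satisfying (a) within a bounded time. These two statements also hold on the trimmed graph. On the full graph, \eqref{eq:rate} holds whp in both cases.
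\end{proposition}

\begin{proof}
\emph{Case (a).} Let $\zeta_0=\min\{\zeta(z(0)),\zeta(z_*)/2\}$. As long as $\zeta(z)\ge\zeta_0/2$, \eqref{eq:drift} gives $G=z_*+o(1)$ uniformly. Therefore
\[
z(t)=\e^{-t}z(0)+(1-\e^{-t})(z_*+o(1))+M_1(t),
\]
and by concavity
\[
\zeta(z(t))\ge\e^{-t}\zeta(z(0))+(1-\e^{-t})(\zeta(z_*)-o(1))-C|M_1(t)| .
\]
Note that $\zeta_0\sqrt n\to\infty$. By \eqref{eq:mart}, whp $M_1=o(\zeta_0)$ on $[0,1]$ and $M_1=o(1)$ on $[0,t_n]$. So $\zeta(z)$ does not drop below $\zeta_0/2$ before time $t_n$, and the claim follows.

\emph{Case (b).} On bounded intervals, $M=o(\Phi(z(0)))$ whp. The path $\tilde z=z-M$ is Lipschitz. Suppose that $\Phi(\tilde z)=\tilde z^1\ge\Phi(z(0))$; the other coordinate is symmetric. We have
\[
\calL^1(\tilde z)=\tilde z^1\calL^1(z_*)+(\alpha-b)(V^2/n)(-\tilde z^2-\tilde z^1),
\]
so $\calL^1(z)\ge c\Phi(\tilde z)$. By \eqref{eq:drift}, the derivative of $\tilde z^1$ is at least $\tanh(cB\Phi(\tilde z))-\Phi(\tilde z)-o(1)$.

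For fixed $\delta>0$, this is bounded away from zero while $\Phi(z(0))\le\Phi(\tilde z)\le1-\delta$. So $\Phi(\tilde z)$ reaches $1-\delta$ within a bounded time. If $\delta$ is small, then $\zeta(z)\ge c$ at that moment.

\emph{The bound \eqref{eq:rate}.} Fix $\eps\in(0,1/2)$, and take $\delta$ as in Lemma \ref{lem:graph}(ii) with $2|\alpha|\delta\le\eps$. Let $\calD=\{u:\sigma_u\ne x_u\}$. By the above, there is a constant $t_0$ such that whp $|\calD|\le\delta n$ throughout $[t_0,t_n]$.

For such a set, at most $\eps|\calD|$ nodes have $\eps\lambda$ or more neighbors in $\calD$. Otherwise, $\lceil\eps|\calD|\rceil$ of them together with $\calD$ would violate Lemma \ref{lem:graph}(ii). Every other node satisfies $x_uh_u\ge m_u-3\eps\lambda$, where $m_u$ is the value of $x_uh_u$ at $\sigma=x$. Hence the drift of $|\calD|$ is at most $R-(1-\eps)|\calD|$, where
\[
R=\frac12\sum_u\big[1-\tanh(\beta(m_u-3\eps\lambda))\big].
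\]
Given the graph, the expectation of $|\calD(t_n)|$ on the event that $|\calD|\le\delta n$ throughout $[t_0,t_n]$ is thus at most $V\e^{-(1-\eps)(t_n-t_0)}+2R$.

For $0\le\theta\le2\beta$ we have $[1-\tanh(\beta y)]/2\le\e^{-\theta y}$. For $u\in\calV^k$,
\[
E\,\e^{-\theta m_u}\le\exp\Big(-\lambda\big[av^k(1-\e^{-\theta})+bv^{\bar k}(1-\e^{\theta})-\theta\alpha(v^k-v^{\bar k})-o(1)\big]\Big).
\]
So $ER\le V\e^{-(I-C\eps)\lambda}$, with $C$ independent of $\eps$. Markov's inequality gives \eqref{eq:rate}, since $\eps$ is arbitrary and $t_n,\lambda\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:semi}}\label{sec:semi}

The initial spins are independent, so $z(0)-\eta z_*$ is of order $n^{-1/2}$ in probability. Since $\lambda=O(n)$, we have $\eta\sqrt n\to\infty$. Hence $\zeta(z(0))\ge c\eta$ whp, and Proposition \ref{prop:seed}(a) applies. \qed

\section{Proof of Theorem \ref{thm:zero}}\label{sec:zero}

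In this section time is counted in updates, each of which selects a uniformly random node. Put
\[
\ell=\log n,\qquad\gamma=\sqrt\lambda/n,\qquad i_*=2\lceil\ell^2/\gamma\rceil,\qquad X=pZ .
\]
The hypotheses give $\ell^5\le\lambda^{1/4}$ and $\lambda^3\le n$. We will show that whp, at step $i_*$,
\begin{equation}\label{eq:goal}
\max\{\Phi(z),\Phi(-z)\}\ge c\ell^2/\sqrt\lambda .
\end{equation}

This suffices. Whp step $i_*$ occurs at time $o(1)$, and the dynamics is invariant under $\sigma\mapsto-\sigma$. So Proposition \ref{prop:seed}(b) gives \eqref{eq:rate} for $\err^*$. The second term of \eqref{eq:rate} can be dropped, since $I>0$, $\lambda\gg\log n$ and $V\err^*$ is an integer.

We first compute the drift of $X$ by exploring the graph along the dynamics. We then use a coupling to show that $X$ leaves a neighborhood of the origin. Finally we follow $X$ until \eqref{eq:goal} holds.

\subsection{Exploration of the graph}

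Fix a set $U_0$ of nodes. Let $U=U_i$ consist of $U_0$ and the nodes selected up to step $i$. The other nodes are \emph{fresh} and keep their initial spins. Let $F^{k,s}$ be the class of fresh nodes in $\calV^k$ with spin $s$, and let $F^k=F^{k,+}\cup F^{k,-}$. Write $d_v^{k,s}$ for the number of neighbors of $v$ in $F^{k,s}$. Write $p_v^k$ for the edge probability between $v$ and a node of $\calV^k$.

Let $\calF_i$ record $\sigma(0)$, $U_0$, the selected nodes and the tie-breaking coins so far, the edges inside $U$, and the counts $d_v^{k,s}$ for $v\in U$. These data determine the trajectory up to step $i$ and the value of $g_v$ for each $v\in U$.

Given $\calF_i$, the neighborhoods of the nodes $v\in U$ in the four classes are independent uniform subsets of the recorded sizes. The edges between fresh nodes are independent of these and have their original law. We write $\dr$ for the expected one-step increment given $\calF_i$.

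The next lemma is proved in Section \ref{sec:errors}. Let $\tau_1$ be the first step at which $|X|>\lambda^{1/4}$, and let $C_0=3\alpha+1$.

\begin{lemma}\label{lem:reg}
Suppose that $(\sigma(0),U_0)$ is independent of the graph and of the update randomness, that $|U_0|\le2n^{2/5}$, and that the law of $\sigma(0)$ is within $o(1)$ of uniform in total variation. Then whp the following holds for all $i\le i_*$, $v\in U$, $k$ and $s$.
\begin{enumerate}
\item[(R1)] We have $|U|=O(\ell^2n/\sqrt\lambda)$, $|F^{k,+}|-|F^{k,-}|=O(\sqrt{n\ell})$ and $d_v^{k,s}=p_v^k|F^{k,s}|+O(\sqrt{\lambda\ell})$. Also, $v$ has $O(\ell^2\sqrt\lambda)$ neighbors in $U$.
\end{enumerate}
If in addition $i\le\tau_1$, then the following also hold.
\begin{enumerate}
\item[(R2)] Only $O(\ell^4n\lambda^{-3/4})$ nodes $u\in U$ have $\sigma_ug_u\le C_0\lambda^{1/4}$. Also, $v$ has $O(\ell^4\lambda^{1/4})$ neighbors $u\in U$ with $|g_u|\le\lambda^{1/4}$.
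\item[(R3)] $\sum_{u\in U}\sigma_u\big(d_u^{k,+}+d_u^{k,-}-p_u^k|F^k|\big)=O(\ell^{9/2}n\lambda^{-1/4})$.
\end{enumerate}
\end{lemma}

These properties are $\calF_i$-measurable. We tacitly stop the process when one of them fails.

Suppose that the selected node $w$ lies in $F^{k,s}$; we call this a \emph{first update}, and any other step a \emph{re-update}. The indicators $I_v$ of the edges $vw$ are conditionally independent. Their means are $q_v=d_v^{k,s}/|F^{k,s}|$ for $v\in U$, and $q_v=p_v^k$ for fresh $v\neq w$. The new spin $Y$ is the sign of $H-\theta^s$, where
\[
H=\sum_vI_v\sigma_v\quad\text{and}\quad\theta^s=\alpha p(S-s).
\]
Let $\Lambda_k=p(aV^k+bV^{\bar k})$ and $\rho_k=(2\pi\Lambda_k)^{-1/2}$. By (R1), $q_v=p_v^k(1+o(1))$ and
\begin{equation}\label{eq:moments}
EH=(QX)^k+O(\ell^{5/2}),\qquad\Var H=\Lambda_k+O(\ell^{5/2}).
\end{equation}

We use the local limit theorem for a sum $H$ of independent Bernoulli variables (see \cite{Pitman}). It says that $P(H=j)$ differs from the normal density with the same mean and variance by at most $C/\Var H$, uniformly over integers $j$. It extends to signed sums by a shift, and to Poisson variables by a limit. For any such sum with variance as in \eqref{eq:moments},
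\begin{equation}\label{eq:llt}
P(H=j)=\rho_k\big(1+O(\lambda^{-1/2})\big)\quad\text{whenever } j,\ EH=O(\lambda^{1/4}).
\end{equation}

Since $H$ is an integer, the penalty acts through the staircase $\Theta(\theta)=(\lfloor\theta\rfloor+\lceil\theta\rceil)/2$. Define
\[
\bar\Theta=\frac{\Theta(\theta^+)+\Theta(\theta^-)}2,\qquad f^k=(QX)^k-\bar\Theta,\qquad\kappa_k=2\sqrt\lambda\,\rho_k\frac{V^k}{V}.
\]
Each $\kappa_k$ has a positive limit, and $|\bar\Theta-\alpha pS|\le1$.

\begin{lemma}\label{lem:dX}
For $i<i_*$,
\begin{align}
\dr X^k&=\gamma\Big[\sqrt\lambda\,\frac{V^k}{V}\operatorname{erf}\big(f^k/\sqrt{2\Lambda_k}\big)+O(\ell^{5/2})\Big],\label{eq:crude}\\
\dr X^k&=\gamma\big[\kappa_kf^k+o(1)\big]\quad\text{if } i<\tau_1.\label{eq:fine}
\end{align}
\end{lemma}

\begin{proof}
First updates contribute $V^{-1}\sum_s|F^{k,s}|(E[Y\mid k,s]-s)$ to $\dr Z^k$. By (R1), the terms $-s$ contribute $O(\sqrt{\ell/n})$, and a re-update has probability $O(\ell^2/\sqrt\lambda)$. So \eqref{eq:crude} follows from \eqref{eq:moments} and the Berry--Esseen theorem.

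Let $i<\tau_1$, so that $EH$ and $\theta^s$ are $O(\lambda^{1/4})$. By Le Cam's inequality, $H$ is within $\sum_vq_v^2=O(1/\lambda)$ in total variation of a difference $H'$ of independent Poisson variables. Vary the mean of $H'$, keeping the sum of the two parameters fixed. Then $E\sgn H'$ vanishes at mean zero, and its derivative is
\[
\tfrac12\big[P(H'=-1)+2P(H'=0)+P(H'=1)\big].
\]
Also, $\sum_j[\sgn j-\sgn(j-\theta)]=2\Theta(\theta)$, with all terms of the same sign. Hence \eqref{eq:llt} gives
\[
E[Y\mid k,s]=2\rho_k\big(E[H\mid k,s]-\Theta(\theta^s)\big)+O(\lambda^{-3/4}).
\]
By (R3),
\[
\sum_s|F^{k,s}|\,E[H\mid k,s]=|F^k|\big[(QX)^k+O(\ell^{9/2}\lambda^{-1/4})\big].
\]
By (R2), a re-update changes a spin with probability $O(\ell^4\lambda^{-3/4})$. Altogether,
\[
\dr Z^k=\lambda^{-1/2}\big[\kappa_kf^k+O(\ell^{9/2}\lambda^{-1/4})\big],
\]
which is \eqref{eq:fine}.
\end{proof}

Label the communities so that $\kappa_1\ge\kappa_2$, and put
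\[
\bar\kappa=(1/\kappa_1+1/\kappa_2)^{-1},\qquad\omega_k=\bar\kappa/\kappa_k,\qquad y(X)=\omega_1X^1-\omega_2X^2 .
\]
The penalty cancels in the drift of $y(X)$. Since $\omega_1+\omega_2=1$,
\begin{equation}\label{eq:coords}
X^1=y(X)+\omega_2pS\quad\text{and}\quad X^2=-y(X)+\omega_1pS .
\end{equation}
Let $\eps_0=1/(10(a+b))$, and let $\tau$ be the first step at which $|y(X)|\ge\eps_0$.

Before $\tau$, the ties hold the total magnetization close to zero. Indeed, suppose that $|S|\ge2$, $|\theta^\pm|<1$ and $|X|\le2\eps_0$. Then $\bar\Theta=\frac12\sgn S$ and $|QX|\le1/5$, so $\dr|S|\le-c/\sqrt\lambda$ by \eqref{eq:fine}. Whp $|S_0|\le\ell\sqrt n$. Azuma's inequality, applied to all intervals of steps, then shows that whp
\begin{equation}\label{eq:pin}
|S_i|\le\max\{\ell\sqrt n-ci/\sqrt\lambda,\,0\}+C\ell\sqrt\lambda\quad\text{for all } i\le\min\{\tau,i_*\}.
\end{equation}
This bound gives $pS=o(1)$. By \eqref{eq:coords}, the conditions $|\theta^\pm|<1$ and $|X|\le2\eps_0$ therefore persist up to $\tau$.

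\subsection{Escape from the origin}

\begin{proposition}\label{prop:escape}
Whp $\tau\le i_*/2$.
\end{proposition}

\begin{proof}
Let $r=\lfloor n^{2/5}\rfloor$. Obtain $\sigma'(0)$ from $\sigma(0)$ by flipping $r$ uniformly chosen negative spins in $\calV^1$ and $r$ uniformly chosen positive spins in $\calV^2$. This shifts two binomial counts by $r=o(\sqrt n)$. Hence the law of $\sigma'(0)$ is within $o(1)$ of uniform.

Let $U_0$ be the set of flipped nodes. We run two explorations, each with its own graph, and mark the second with primes. Lemma \ref{lem:reg} and \eqref{eq:pin} apply to both.

\medskip\noindent\emph{Step 1: the coupling.} The two copies start with the same edges inside $U_0$ and the same counts. They select the same nodes, so their fresh classes coincide. At a re-update they use the same coin.

At a first update of $w$, we use a common uniform variable to draw $I_v$ and $I'_v$ for each $v\in U$. We also give $w$ the same counts and the same coin in both copies. If the new spins $Y$ and $Y'$ agree, we keep this outcome.

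Otherwise we call the step a \emph{conflict} and discard the outcome. We resample the data of each copy from its conditional law given a conflict, coupled so that the new spins agree with maximal probability. This changes neither marginal, and it gives
\begin{equation}\label{eq:maximal}
P(Y\ne Y')=\tfrac12|E[Y'-Y]| .
\end{equation}
Thus perturbations of opposite signs cancel instead of spreading separately.

A first update without conflict is a \emph{mismatch} if $I_v\ne I'_v$ for some $v\in U$. A re-update is \emph{bad} if the selected node is tainted or the two new spins differ. A node is \emph{tainted} if it belongs to $U_0$, or was selected at an earlier conflict or bad re-update. Untainted nodes have equal spins in both copies. Define
\begin{align*}
D&=2r+\#\{\text{steps at which the two new spins differ}\},\\
T&=2r+\#\{\text{conflicts}\}+\#\{\text{bad re-updates}\}+\lambda^{-1/4}\#\{\text{mismatches}\}.
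\end{align*}
At most $D$ nodes disagree, at most $T$ are tainted, and $D\le T$. Put
\[
\delta=Z'-Z,\quad\Delta=S'-S,\quad\chi^s=\tfrac12[\sgn(S'-s)-\sgn(S-s)],\quad\Gamma=\frac{|\chi^+|+|\chi^-|}{\sqrt\lambda}.
\]
Each $\chi^s$ is zero or has the sign of $\Delta$.

In Steps 2 and 3 we assume that neither $\tau$ nor $\tau'$ has occurred, that \eqref{eq:pin} holds in both copies, and that $T=O(n/\lambda)$. The symbol $\rem$ denotes any term that is $o(\gamma T+\Gamma)$, uniformly.

\medskip\noindent\emph{Step 2: re-updates and mismatches.} Let $K$ be the number of pairs in $U$ that are adjacent in exactly one copy, plus $\sum_{v\in U,k,s}|d_v^{k,s}-d_v'^{k,s}|$.

A step without conflict leaves $K$ unchanged, because each new differing edge reduces a difference of counts by one. By (R1), a conflict increases $K$ by $O(\ell^2\sqrt\lambda)$. Hence $K=O(\ell^2\sqrt\lambda\,T)$. A mismatch has probability $O(K/n)$, so
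\[
\lambda^{-1/4}P(\text{mismatch})=\rem .
\]

We next count the untainted nodes $u\in U$ whose re-update could give different spins. Recall that $|\theta^\pm|<1$ in both copies.

If $g_u=g'_u$, different spins require $g_u=0$ and $\chi^{\sigma_u}\ne0$. By (R2), such a node is selected with probability $O(\ell^4\lambda^{-1/4}\Gamma)$.

If $g_u\ne g'_u$, different spins require $\max\{|g_u|,|g'_u|\}\le|g_u-g'_u|$. By (R1),
\[
\sum_{u\in U}|g_u-g_u'|\le2K+O(\ell^2\sqrt\lambda\,D),
\]
so only $O(\ell^2\lambda^{1/4}T)$ nodes have $|g_u-g'_u|>\lambda^{1/4}$. The remaining candidates have $|g_u|,|g_u'|\le\lambda^{1/4}$. By (R2), only $O(\ell^4\lambda^{1/4}T)$ of them have a tainted neighbor in either copy. At most $\lambda^{1/4}T$ of them had a mismatch at their own first update.

There are no other candidates. Indeed, consider an untainted node with no tainted neighbor in either copy and no mismatch of its own. By induction over the steps, it has the same counts and the same neighbors in $U$ in both copies. Hence $g_u=g'_u$.

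Adding the tainted nodes and dividing by $V$, we obtain
\begin{equation}\label{eq:bad}
P(\text{bad re-update})=O(\ell^4\lambda^{-1/4})(\gamma T+\Gamma)=\rem .
\end{equation}

\medskip\noindent\emph{Step 3: first updates.} Let $w\in F^{k,s}$. Replace the terms $I_v\sigma_v$ of $H$ by $I'_v\sigma'_v$ one at a time, and then replace the threshold. Every intermediate sum satisfies \eqref{eq:llt}, because $pD+K/n=O(1)$.

For such a sum and a threshold in $(-1,1)$, adding a neighbor with spin $\pm1$ changes the mean of the new spin by $\pm2\rho_k(1+o(1))$. It changes the spin itself with probability $O(\rho_k)$. Replacing the threshold changes the mean by $-2\rho_k\chi^s(1+o(1))$, and changes the spin with probability $O(\rho_k|\chi^s|)$.

Since $q_v=p_v^k(1+o(1))$ and $\sum_v|q_v-q'_v|=O(K/n)=o(pT)$, summing gives
\begin{equation}\label{eq:first}
E[Y'-Y]=2\rho_k\big(p(Q\delta)^k-\chi^s\big)+\rem,\qquad P(\text{conflict})\le C(\gamma D+\Gamma)+\rem .
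\end{equation}
Together with Step 2, this yields
\[
\dr\delta^k=\kappa_k\Big[\gamma(Q\delta)^k-\frac{\chi^++\chi^-}{2\sqrt\lambda}\Big]+\rem .
\]
Using also \eqref{eq:maximal}, we get
\begin{equation}\label{eq:system}
\begin{aligned}
\dr y(\delta)&=\gamma\bar\kappa(a-b)(\delta^1-\delta^2)+\rem, &\qquad \dr D&\le C(\gamma|\delta|+\Gamma)+\rem,\\
\dr|\Delta|&\le C\gamma|\delta|-c\Gamma+\rem, &\dr T&\le C(\gamma D+\Gamma)+\rem .
\end{aligned}
\end{equation}
For the bound on $\dr|\Delta|$, note that $\Delta$ is even and that a first update changes it by at most $2$. So a first update cannot reverse its sign. If $\Delta=0$, then $\Gamma=0$ and \eqref{eq:maximal} applies.

\medskip\noindent\emph{Step 4: separation.} Choose $C_1$ with $C_1c\ge3C$, for the constants in \eqref{eq:system}. For a small constant $\eps_1$, let
\[
W=y(\delta)-\eps_1(D+C_1|\Delta|)-\eps_1^2T .
\]
Then $W_0\ge r$. Stop at the first step at which one of the following happens:
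\begin{itemize}
\item $\tau$ or $\tau'$ occurs;
\item Lemma \ref{lem:reg} or \eqref{eq:pin} fails in one of the copies;
\item $|\Delta|>r/\ell^2$;
\item $W<r/\ell$.
\end{itemize}
Before stopping, we have
\[
D\le y(\delta)/\eps_1,\qquad T\le y(\delta)/\eps_1^2=O(n/\lambda),\qquad\Delta=o(y(\delta)).
\]
So Steps 2 and 3 apply, and $\delta=y(\delta)(1+o(1),-1+o(1))$.

For small $\eps_1$, \eqref{eq:system} gives $\dr W\ge c(\gamma y(\delta)+\Gamma)$. The increments of $W$ are bounded, and their conditional second moment is at most $C\,\dr T\le C'(\gamma y(\delta)+\Gamma)$. Since $r/\ell\le W\le y(\delta)$, a second-order expansion gives
\[
\dr(1/W)\le-c\gamma/W .
\]
Thus the stopped process $(1-c\gamma)^{-i}/W_i$ is a positive supermartingale. It follows that we stop because of $W<r/\ell$ with probability at most $1/\ell$. Since $W\le2V$, the probability of not stopping by step $i_*/2$ is at most $CV\e^{-c\ell^2}$.

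Whp we do not stop because of $\Delta$ either. After step $i_0=\lceil\ell^2\sqrt{n\lambda}\rceil$ this follows from \eqref{eq:pin}, since $\ell\sqrt\lambda=o(r/\ell^2)$. Up to step $i_0$, \eqref{eq:system} gives $\dr(T+C_1|\Delta|)\le C\gamma T$, while $\gamma i_0=O(\ell^2n^{-1/6})$. By Gr\"onwall's and Markov's inequalities, whp $T-2r\le r/\ell^3$ up to step $i_0$. Finally, $|\Delta|\le4(T-2r)$ at all steps.

We conclude that whp $\min\{\tau,\tau'\}\le i_*/2$, and that $y(X')>y(X)$ at that step.

\medskip\noindent\emph{Step 5: conclusion.} Let $E_0=\{\tau>i_*/2\}$ and $E_+=\{\tau\le i_*/2,\ y(X_\tau)>0\}$. Define $E_+'$ likewise for the second copy. By Step 4, $E_0\cup E_+$ implies $E'_+$ outside an event of probability $o(1)$. The laws of the two copies are within $o(1)$ in total variation, so
\[
P(E_0)+P(E_+)\le P(E_+')+o(1)=P(E_+)+o(1).
\]
Hence $P(E_0)\to0$.
\end{proof}

\subsection{Growth of the magnetization}

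By symmetry we may assume that $y(X_\tau)\ge\eps_0$. Recall that $pS_\tau=o(1)$. By Azuma's inequality, whp the martingale part of $X$ is $O(p\sqrt{i_*\ell})=o(1)$ up to step $i_*$.

We first work on a bounded interval of the time $t=\gamma(i-\tau)$. By Gr\"onwall's inequality, $X$ stays bounded there, so \eqref{eq:fine} applies. We have
\[
f^{1},\,f^{2}=\pm\frac{a-b}2(X^1-X^2)+\frac{a+b}2pS-\bar\Theta .
\]
Suppose that $X^1\ge X^2$, $S\le-2$ and $pS\ge-1/(2(a+b))$. Then $\bar\Theta\le-1/2$, and $\kappa_1\ge\kappa_2$ gives $\dr S>0$. Hence $pS\ge-o(1)$ as long as $y(X)\ge\eps_0/2$.

By \eqref{eq:coords} and $\omega_2\ge\omega_1$, it follows that $X^1-X^2\ge2y(X)-o(1)$. So $\dr y(X)\ge\gamma[\mu_0y(X)-o(1)]$, where $\mu_0=2\bar\kappa(a-b)$. Therefore
\begin{equation}\label{eq:ygrow}
y(X)\ge\tfrac12\eps_0\e^{\mu_0t}.
\end{equation}

On the other hand, $\dr X=\gamma[\mathsf{M}X+O(1)]$, where $\mathsf{M}=\operatorname{diag}(\kappa_1,\kappa_2)(Q-\alpha\one\one^\top)$. This matrix converges as $n\to\infty$. It is self-adjoint for the inner product with weights $1/\kappa_k$, and its off-diagonal entries are negative because $\alpha>b$. So its top eigenvector has entries of opposite signs. Its other eigenvector, with eigenvalue $\mu_-$, has entries of the same sign.

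The Rayleigh quotient of $z_*$ equals $\mu_0$, and $z_*$ is not the bottom eigenvector. Hence $\mu_-<\mu_0$, also in the limit. The component of $X$ along the bottom eigenvector is at most $C(1+t)\e^{t\max\{\mu_-,0\}}$.

Compare this with \eqref{eq:ygrow} at a large fixed time $t$. There $X$ is nearly parallel to the top eigenvector. After a global change of sign if necessary, we have $\Phi(X)\ge c|X|$, and $\Phi(X)$ exceeds any prescribed constant.

From that step on, let $\tilde X$ be $X$ minus its subsequent martingale part. Suppose that the first coordinate attains the minimum in $\Phi(\tilde X_{i+1})$. Then $pS_i\le o(1)$, and so
\[
f^1\ge(a-b)X^1+(\alpha-b)|pS|-2\ge c|X| .
\]
Likewise, $f^2\le-c|X|$ if the second coordinate attains the minimum.

By Lemma \ref{lem:dX}, each step increases $\Phi(\tilde X)$ by at least $c\gamma\min\{|X|,\sqrt\lambda\}$. It also moves $\tilde X$ by at most $C\gamma\min\{|X|,\sqrt\lambda\}$. In particular, $|X|\le C\Phi(X)$ persists. Here we use \eqref{eq:fine} before $\tau_1$ and \eqref{eq:crude} afterwards. The error in \eqref{eq:crude} is harmless, because from $\tau_1$ on we have $\Phi(X)\ge c\lambda^{1/4}\gg\ell^{5/2}$.

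So $\Phi(X)$ reaches $\sqrt\lambda$ within $O(\ell/\gamma)$ steps, and then grows by at least $c\gamma\sqrt\lambda$ per step. At step $i_*$ it is at least $c\ell^2\sqrt\lambda$. This is \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

The notation of Section \ref{sec:zero} is not used here. Fix a graph, trimmed or not, that satisfies Lemma \ref{lem:graph}(i) and (iii). Put
\[
J=\beta(A-\bar A),\qquad\kappa=\beta\sqrt d,\qquad\Lambda=\beta d .
\]
Then $\|J\|\le C\kappa$ and $|(J\sigma)_u|\le C\Lambda$ for all $\sigma$ and $u$. By \eqref{eq:hightemp}, we have $\Lambda\to\infty$, $\kappa^2\Lambda\to0$ and $B^3=o(n)$.

Let $\calA$ be the generator of the dynamics and $\calE(f,g)=-\pi(f\calA g)$ its Dirichlet form. For a probability measure $\mu$, write $\calE_\pi(\mu)=\calE(f,f)$ with $f=\sqrt{\mu/\pi}$.

Let $\nu(\sigma)\propto\exp(\sigma^\top J\sigma/2)$, and define $\calE_\nu(\mu)$ in the same way from the Glauber dynamics for $\nu$. Write the conditional probability of $\sigma_u=1$ given the other spins as $\sin^2\vartheta_u^\mu$, with $\vartheta^\mu_u\in[0,\pi/2]$. A direct computation gives
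\begin{equation}\label{eq:angles}
\calE_\pi(\mu)=\sum_uE_\mu\sin^2(\vartheta_u^\mu-\vartheta_u^\pi),
\end{equation}
and similarly for $\nu$.

We first reduce escape from a set to a functional inequality. We then prove this inequality near the origin, and finally identify the direction of escape.

\subsection{A criterion for fast escape}

\begin{lemma}\label{lem:gross}
Let $\tau$ be the exit time from a set $\calR$ of configurations, and let $L=\log(1/\min\pi)\ge2$. Suppose that there are $F\in\mathbb{R}$ and $\varrho>0$ such that
\begin{equation}\label{eq:FI}
\calE_\pi(\mu)\ge\varrho\,\big(1+|\KL(\mu\|\pi)-F|\big)\quad\text{for all $\mu$ supported on }\calR .
\end{equation}
Then $P_\sigma(\tau>t)\le2L\e^{-\varrho t}$ for all $\sigma$ and $t$.
\end{lemma}

\begin{proof}
The function $\psi_s(\sigma)=P_\sigma(\tau>s)$ vanishes off $\calR$ and solves $\partial_s\psi_s=\calA\psi_s$ on $\calR$. Let
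\[
w(s)=\min\{1/2,\ \e^{2\varrho s}/L,\ \e^{2\varrho(t-s)}/L\},\qquad q=1/w,\qquad\mu_s\propto\psi_s^q\,\pi .
\]
Differentiate the $L^q(\pi)$ norm as in \cite{Gross}, and use the inequality
\[
\calE(\psi,\psi^{q-1})\ge\frac{4(q-1)}{q^2}\,\calE(\psi^{q/2},\psi^{q/2})
\]
from \cite{DSC}. Since $q\ge2$ and $|\dot w|\le2\varrho w$, we obtain
\[
\frac{d}{ds}\log\|\psi_s\|_q\le-\dot w\KL(\mu_s\|\pi)-2w\,\calE_\pi(\mu_s)\le-\dot wF-2\varrho w .
\]
The term $\dot wF$ integrates to zero because $w(0)=w(t)$. Also, $2\varrho\int_0^tw\ge\varrho t-\log(L/2)$. Finally, $\|\psi_0\|_L\le1$ and $\max\psi_t\le\e\|\psi_t\|_L$.
\end{proof}

\subsection{The functional inequality}

Define $\xi=(\xi^1,\xi^2)$ by
\[
\xi^k(\sigma)=\frac{\sqrt n}{V^k}\sum_{u\in\calV^k}\tanh((J\sigma)_u).
\]

\begin{lemma}\label{lem:ref}
For every probability measure $\mu$,
\[
\KL(\mu\|\nu)\le C\Lambda\,\calE_\nu(\mu)\quad\text{and}\quad E_\mu|\xi|^2\le C\kappa^2\big(1+\KL(\mu\|\nu)\big).
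\]
\end{lemma}

\begin{proof}
We use the following result \cite[Theorem 4.1]{Lee}, which builds on \cite{AJKPV}. If an Ising measure $\nu$ has a positive semidefinite interaction matrix of norm $j<1$, then
\begin{equation}\label{eq:ate}
\KL(\mu\|\nu)\le\frac1{1-j}\sum_uE_\mu\KL(\mu_u\|\nu_u),
\end{equation}
where $\mu_u$ and $\nu_u$ are the conditional laws of $\sigma_u$ given the other spins. Adding $1/4$ to the diagonal of $J$ does not change $\nu$, so \eqref{eq:ate} holds with $j=1/2$.

For a two-point measure with smaller mass $m$, the entropy of $f^2$ is at most $C\log(1/m)\Var f$ \cite{DSC}. Here $\log(1/m)\le C\Lambda$, and the first bound follows.

Let $\sigma^v$ be $\sigma$ with the spin of $v$ flipped. By Taylor's theorem,
\[
\xi^k(\sigma^v)-\xi^k(\sigma)=\frac{\sqrt n}{V^k}\Big[-2\sigma_v\sum_{u\in\calV^k}J_{uv}\operatorname{sech}^2((J\sigma)_u)+O(\|J\|^2)\Big].
\]
Hence $\sum_v[\xi^k(\sigma^v)-\xi^k(\sigma)]^2\le C\kappa^2$ for all $\sigma$.

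By \eqref{eq:ate}, the $\nu$-entropy of $\e^{t\xi^k}$ is thus at most $Ct^2\kappa^2E_\nu\e^{t\xi^k}$. Since $\xi^k$ is odd, $E_\nu\xi^k=0$. Herbst's argument now gives $E_\nu\exp(c(\xi^k)^2/\kappa^2)\le2$. The second bound follows from the entropy inequality.
\end{proof}

Let $\calR=\{\sigma:|z|\le\eps_0/B\}$, for a small constant $\eps_0$. We have
\[
\tanh(w+\phi)=\tanh w+\phi+O(|\phi|(|w|+|\phi|)),
\]
and the average of $|(J\sigma)_u|$ over the nodes is $O(\kappa)$. So \eqref{eq:field} gives, on $\calR$,
\begin{equation}\label{eq:gen}
\calA z=B\calL(z)+\xi/\sqrt n+O\big((\eps_0+o(1))B|z|+B/n\big).
\end{equation}

The matrix of $\calL$ converges. Since $\alpha>(a+b)/2$, its limit has negative determinant and negative off-diagonal entries. So its eigenvalues satisfy $\mu_+\ge c$ and $\mu_-\le-c$. The left and right eigenvectors for $\mu_+$ have nonzero entries of opposite signs. Let $y_\pm$ be the linear forms given by unit left eigenvectors.

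\begin{proposition}\label{prop:FI}
If $\eps_0$ is small enough, then \eqref{eq:FI} holds on $\calR$ with $\varrho=c/\Lambda$.
\end{proposition}

\begin{proof}
Choose a constant $\eps'>0$ such that the quadratic form $y_+^2-\eps'y_-^2$ is at least $c$ on both coordinate vectors. For a small constant $\eps$, let
\[
\Psi=\eps nB\,(y_+(z)^2-\eps'y_-(z)^2).
\]
On $\calR$, at least half of the nodes have $\beta h_u=O(1)$, and so flip at rate at least $c$. Therefore the second-order part of $\calA\Psi$ is at least $c\eps B$. By \eqref{eq:gen}, for small $\eps_0$,
\[
\calA\Psi\ge\eps\big(cnB^2|z|^2+cB-C|\xi|^2\big).
\]

One flip changes $\Psi$ by $O(\eps B(|z|+1/n))$, which is at most $1$. Using $1-\e^{-t}\ge t-t^2$ for $|t|\le1$, and taking $\eps$ small, we get
\[
-\e^{\Psi}\calA\e^{-\Psi}\ge c(1+nB^2|z|^2)-C|\xi|^2\quad\text{on }\calR .
\]
Reversibility implies that $\calE(f,f)\ge\calE(f^2/g,g)$ for every positive $g$. Take $g=\e^{-\Psi}$. For $\mu$ supported on $\calR$, write $N=1+nB^2E_\mu|z|^2$. Then
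\begin{equation}\label{eq:lower}
\calE_\pi(\mu)\ge cN-CE_\mu|\xi|^2 .
\end{equation}

The angles in \eqref{eq:angles} are Lipschitz functions of the local field. So \eqref{eq:field} gives $|\vartheta_u^\pi-\vartheta_u^\nu|\le CB(|z|+1/n)$, and therefore $\calE_\nu(\mu)\le2\calE_\pi(\mu)+CN$. By Lemma \ref{lem:ref},
\[
\KL(\mu\|\nu)\le C\Lambda(\calE_\pi(\mu)+N)\quad\text{and}\quad E_\mu|\xi|^2\le C\kappa^2\Lambda(\calE_\pi(\mu)+N).
\]
Since $\kappa^2\Lambda\to0$, \eqref{eq:lower} yields $1\le N\le C\calE_\pi(\mu)$.

Finally, $\log(\nu/\pi)=F+O(nB|z|^2)$ for some number $F$ that does not depend on $\sigma$. Hence
\[
1+|\KL(\mu\|\pi)-F|\le\KL(\mu\|\nu)+CN\le C\Lambda\,\calE_\pi(\mu). \qedhere
\]
\end{proof}

\subsection{Direction of escape}

We have $\log(1/\min\pi)\le Cn\Lambda$. By Lemma \ref{lem:gross} and Proposition \ref{prop:FI}, whp the exit time from $\calR$ satisfies $\tau\le C\Lambda\log n$.

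Whp $|z(0)|=o(1/B)$. Before $\tau$, \eqref{eq:gen} and $|\xi|\le C\kappa\sqrt n$ give
\[
\calA y_-(z)=B\mu_-y_-(z)+O(\eps_0^2)+o(1).
\]
Apply \eqref{eq:mart} with $\vartheta=B|\mu_-|$ and $y=\eps_0^2/B$. It follows that whp $|y_-(z(\tau))|\le C\eps_0^2/B$, whereas $|z(\tau)|>\eps_0/B$.

For small $\eps_0$, the vector $z(\tau)$ is thus nearly parallel to the right eigenvector for $\mu_+$. So $\Phi(\pm z(\tau))\ge c/B$ for one of the two signs. Since $\sqrt\lambda/B\ge1/\kappa\to\infty$, Proposition \ref{prop:seed}(b) applies from time $\tau$. This proves Theorem \ref{thm:high}. \qed

\begin{proof}[Proof of Corollary \ref{cor:anneal}]
By Theorem \ref{thm:high}, $\err^*\Rightarrow0$ at the end of the first phase. So, up to a global sign, Proposition \ref{prop:seed}(a) applies to the second phase, and $I=I_*$ by Remark \ref{rem:opt}. The first term of \eqref{eq:rate} is $o(1/n)$ and can be dropped, because $V\err^*$ is an integer.
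\end{proof}

\section{Approximation errors}\label{sec:errors}

In this section we prove Lemma \ref{lem:reg}, using the notation of Section \ref{sec:zero}. By a coupling, we may assume that $\sigma(0)$ is uniform.

\subsubsection*{Proof of (R1)}

The sets $U_i$ and $F_i^{k,s}$ are independent of the graph, and $\sigma(0)$ is independent of the selected nodes. So (R1) follows from the Hoeffding and Bernstein inequalities and a union bound, with failure probability $O(n^{-3})$.

The same argument gives two more estimates, for all nodes $v$ and all $i\le i_*$. The number of neighbors of $v$ in $U\cap\calV^k$ is
\begin{equation}\label{eq:degU}
p_v^k|U\cap\calV^k|+O(\ell^{3/2}\lambda^{1/4}).
\end{equation}
The number of its neighbors in $\calV^k$ is $p_v^kV^k+e_v^k$, with $e_v^k=O(\sqrt{\lambda\ell})$.

\subsubsection*{Proof of (R2)}

We first show that the fields move little. Whp,
\begin{equation}\label{eq:stable}
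|g_u(i)-g_u(0)|\le C\ell^2\lambda^{1/4}\quad\text{for all $u$ and all } i\le\min\{i_*,\tau_1\}.
\end{equation}
This statement does not involve $U_0$. To prove it for a given $u$, we may therefore explore the graph from $U_0=\{u\}$.

A first update in the class $F^{k,s}$ changes $g_u$ by $I_u(Y-s)$. By \eqref{eq:moments} and the Berry--Esseen theorem, $E[Y\mid I_u=1]=O(\lambda^{-1/4})$ before $\tau_1$. By (R1), $d_u^{k,+}-d_u^{k,-}=O(\sqrt{\lambda\ell})$, and a neighbor of $u$ is re-updated with probability $O(\ell^2\sqrt\lambda/n)$. Hence $\dr g_u=O(\lambda^{3/4}/n)$.

The increments of $g_u$ are bounded and have conditional variance $O(\lambda/n)$. Over $i_*$ steps, the drifts sum to $O(\ell^2\lambda^{1/4})$ and the variances to $O(\ell^2\sqrt\lambda)$. Freedman's inequality and a union bound give \eqref{eq:stable}.

For a large constant $C'$, let
\[
\calM=\{u\in U_{i_*}:|g_u(0)|\le C'\ell^2\lambda^{1/4}\}.
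\]
Fix a node $v$. Condition on $\sigma(0)$, on $U_{i_*}$ and on the edges inside $U_{i_*}\cup\{v\}$. The variables $g_u(0)$ with $u\in U_{i_*}\setminus\{v\}$ are then independent. By the local limit theorem, each such $u$ belongs to $\calM$ with probability $O(\ell^2\lambda^{-1/4})$.

By Chernoff's bound, whp $|\calM|=O(\ell^4n\lambda^{-3/4})$, and every node has $O(\ell^4\lambda^{1/4})$ neighbors in $\calM$.

By \eqref{eq:stable}, a node $u\in U_{i_*}\setminus\calM$ has $|g_u|>C_0\lambda^{1/4}>|\theta^\pm|$ up to $\tau_1$, and $g_u$ keeps its sign. So its spin equals $\sgn g_u(0)$ from the first time it is selected. Since $|U_0|\le n\lambda^{-3/4}$, (R2) follows.

\subsubsection*{Proof of (R3)}

By \eqref{eq:degU}, the sum in (R3) equals $\sum_{u\in U}\sigma_ue_u^k+O(\ell^{7/2}n\lambda^{-1/4})$. Let $\hat U$ be the set of nodes selected so far. By the previous paragraph,
\[
\sum_{u\in U}\sigma_ue_u^k=\sum_{u\in\hat U}e_u^k\sgn g_u(0)+O\big((|\calM|+|U_0|)\sqrt{\lambda\ell}\big),
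\]
and the error term is $O(\ell^{9/2}n\lambda^{-1/4})$.

Condition on the graph and on the selected nodes. The sum over $\hat U$ is then an odd function of $\sigma(0)$, so it has mean zero. One initial spin changes it by $O(\ell^{5/2}\lambda)$. By McDiarmid's inequality, whp it is $O(\ell^3\lambda\sqrt n)=O(\ell^3n\lambda^{-1/2})$ for all $i\le i_*$. This proves (R3). \qed

\section{Open problems}\label{sec:open}

The strongest statement one could hope for is that the unmodified algorithm succeeds with $\eta=0$ whenever $\lambda\to\infty$ and $\beta\lambda\to\infty$, for suitable $\alpha$. We have neither proved nor disproved it. The following cases remain.

\begin{enumerate}
\item \emph{Very sparse graphs without trimming.} For $\lambda=O((\log n)^{2/3})$, nodes of high degree spoil the bounds on $J$ used in Section \ref{sec:high}. We expect trimming to be unnecessary.

\item \emph{Zero temperature at other degrees.} The exponent $20$ in Theorem \ref{thm:zero} is not optimized, and we expect the restriction $\lambda\le n^{1/3}$ to be technical. However, the coupling needs the escape to occur before most nodes are updated. This should fail for $\lambda\ll(\log n)^2$, and we do not know whether the conclusion holds there.

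\item \emph{Intermediate temperatures.} Our unsupervised results do not cover finite values of $\beta$ that violate the second condition in \eqref{eq:hightemp}.
\end{enumerate}

\appendix
\section{Estimates for the random graph}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
For (i), fix two configurations $\sigma$ and $\sigma'$. The variable $\sigma'^\top(A-\bar A)\sigma$ is a sum of bounded, independent, centered terms with total variance $O(n\lambda)$. By Bernstein's inequality, it exceeds $Cn\sqrt\lambda$ with probability at most $5^{-V}$ if $C$ is large. Now take a union bound over the $4^V$ pairs.

For (ii), the expected number of violating sets of size $s$ is at most
\[
\Big[\frac{\e V}{s}\Big(\frac{2\e as}{\eps^2n}\Big)^{\eps^2\lambda/4}\Big]^s\le\big[C\eps^{-2}\,2^{-\eps^2\lambda/4}\big]^s .
\]
The sum over $s\ge1$ tends to zero.

The degree bound in (iii) follows from Chernoff's inequality. For the norm we use \cite[Theorem 1.1]{LLV}, which extends \cite{FO}. Put $d_0=Vap$. The theorem states that the following holds with probability at least $1-1/V$. If the weights of the edges incident to any set of at most $10V/d_0$ nodes are reduced arbitrarily, and the resulting graph has maximum degree $d'$, then its adjacency matrix is within $C(\sqrt{d_0}+\sqrt{d'})$ of $\bar A$ in norm.

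For the full graph, take the empty set. For the trimmed graph, the expected number of trimmed nodes is at most $V\e^{-c\lambda}$, so whp there are at most $10V/d_0$ of them. In the trimmed case, (i) follows from (iii) by the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
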